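\documentclass[12pt]{amsart}
\calclayout
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Aut}{\mathrm{Aut}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Short proofs for a maximal curve with the third largest genus]
{A short determination of the Weierstrass semigroups and automorphisms of a maximal curve with the third largest genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $q\equiv 2 \pmod 3$, Beelen, Montanucci and Vicino determined all Weierstrass semigroups and the full automorphism group of an $\F_{q^2}$-maximal curve $\X_3$ with the third largest genus. In this article we give short, self-contained proofs of their results. One formula describes the gaps at every point of $\X_3$. It comes from restricting invariant forms to a tangent line of the Hermitian curve, where the polynomials needed can be written down directly. The automorphism group is read off from the unique cubic surface containing $\X_3$, by an argument that is the same in odd and even characteristic.
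\end{abstract}

\maketitle

\noindent{\em Keywords}: Maximal curve, Weierstrass semigroup, automorphism group, cubic surface

\vspace{0.2cm}\noindent{\em MSC}: Primary: 11G20. Secondary: 14H37, 14H55

\section{Introduction}

A projective, geometrically irreducible, non-singular curve of genus $g$ over $\F_{q^2}$ is called maximal if it has $q^2+1+2gq$ rational points, the most that the Hasse--Weil bound allows. The largest genus of such a curve is $q(q-1)/2$, and only the Hermitian curve $\HH$ attains it, see \cite{Ih,RS}. The next two values are $\lfloor (q-1)^2/4\rfloor$ and, for $q\ge 7$, $\lfloor (q^2-q+4)/6\rfloor$, see \cite{FT,KT2}. If $q\equiv 2\pmod 3$, the last of these is the genus of the non-singular model $\X_3$ of
\begin{equation}\label{eq:curve}
y^{q+1}+x^{2m}+x^m=0,\qquad m:=\frac{q+1}{3},
\end{equation}
which is a quotient of $\HH$ by a group of order three \cite{CKT}. According to a recent preprint of Ma and Wang \cite[Corollary 1.1]{MW}, for $q\ge 27$ there is no other maximal curve of this genus.

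The Weierstrass semigroup $H(P)$ at a point $P$ consists of the pole orders of the functions that are regular outside $P$. Its complement $G(P)$ in $\mathbb{N}$, the set of gaps, has $g$ elements, all less than $2g$, see \cite[Theorem 1.6.8]{Sti}. All but finitely many points have the same gaps, and the exceptions are the Weierstrass points.

Beelen, Montanucci and Vicino \cite{BMV} computed $H(P)$ at every point of $\X_3$. They also proved that for $q\ge 11$ the group $\Aut(\X_3)$ is the group of order $2(q+1)^2$ inherited from $\HH$. Their computation of the semigroups rests on two recursively defined families of functions, whose expansions are controlled by identities between two families of polynomials, and it proceeds by cases. Their computation of $\Aut(\X_3)$ studies Sylow subgroups, separately for odd and even $q$, and uses a classification theorem for $2$-transitive groups and Mih\u{a}ilescu's theorem. The corresponding curves for $q\not\equiv 2\pmod 3$ are treated in \cite{BMV1,BMV0}, and a wider family containing $\X_3$ in \cite{GST}. The group $\Aut(\X_3)$ can now also be obtained from a general rigidity theorem for covers by the Hermitian curve \cite[Theorem B]{MW}, together with a normalizer computation in $\mathrm{PGU}(3,q)$.

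In this paper we prove the theorems of \cite{BMV} on semigroups and automorphisms in full, without any of these tools. The main observation is that the tangent lines of $\HH$ at the three points above a point $P$ serve, for all but $q+1$ points $P$, as coordinates that the covering group permutes cyclically. In these coordinates, finding the gaps at $P$ amounts to finding polynomials $c_0+c_1t+\dots+c_{3n}t^{3n}$ with $c_0=c_{3n}$ and a zero of prescribed order at a given point, which takes one line. For the automorphisms, we note that $\X_3$ lies on the cubic surface $X_0^3=X_1X_2X_3$, and on no other cubic surface once $q+1>9$. This forces every automorphism to be monomial.

Several ingredients come from earlier work. Producing gaps from powers of a tangent line is the classical method for $\HH$ itself, whose gaps were found in \cite{GV}. From \cite{BMV} we keep the invariant that distinguishes the semigroups, the idea of computing on $\HH$ up to order $q$, and the use of powers of a function vanishing to order $q$ at $P$. The projective model given by $|(q+1)P|$, with $P$ rational, is a standard tool for maximal curves and their automorphisms, see \cite{KT1}. Cubic surfaces were used for the third largest genus in characteristic three by Beelen, Montanucci and Niemann \cite[Proposition 2.7]{BMN}, who also deduce uniqueness of the cubic from $q+1>9$, and surfaces of low degree are central to \cite{MW}. Our proofs assume only textbook facts on algebraic curves and the tangent line property \eqref{eq:tangent} of $\HH$.

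Section \ref{sec:prelim} describes the cover $\HH\to\X_3$ and its invariant forms. Section \ref{sec:forms} constructs the forms we need and derives the formula for the gaps. Sections \ref{sec:rational} and \ref{sec:nonrational} give the semigroups at the rational and the non-rational points, and Section \ref{sec:aut} gives the automorphism group.

\section{Preliminaries}\label{sec:prelim}

Throughout, $q\equiv 2\pmod 3$ is a power of a prime $p$. We assume $q\ge 5$, since for $q=2$ the curve is elliptic and $G(P)=\{1\}$ for all $P$. Points, functions and automorphisms are taken over $K:=\overline{\F}_{q^2}$. Rational means $\F_{q^2}$-rational, $\Phi$ is the $\F_{q^2}$-Frobenius map, and $\zeta$ is a primitive cube root of unity, so that $\zeta^q=\zeta^2$.

\subsection{The curve \texorpdfstring{$\X_3$}{X3} and its Hermitian cover}

Consider
\[
\HH:\ U^{q+1}+V^{q+1}+W^{q+1}=0,\qquad \tau(U,V,W):=(\zeta U,\zeta^2V,W),
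\]
and put $u:=U/W$ and $v:=V/W$. The functions $x:=u^3$ and $y:=uv$ are fixed by $\tau$ and satisfy \eqref{eq:curve}. They generate the fixed field of $\tau$, because $K(u,v)=K(x,y)(u)$ has degree at most three over $K(x,y)$. This gives the quotient map $\pi:\HH\to\X_3$. It is unramified, since the three fixed points of $\tau$ in the plane do not lie on $\HH$. By the Hurwitz formula, the genus $g$ of $\X_3$ satisfies
\begin{equation}\label{eq:genus}
2g-2=(m-1)(q+1),\qquad\text{that is,}\qquad g=1+\sum_{n=1}^{m-1}3n.
\end{equation}
Let $\OO$ be the image of the $3(q+1)$ points of $\HH$ with $UVW=0$. It consists of $q+1$ rational points, namely the points where $x^m\in\{0,-1,\infty\}$.

Permuting $U,V,W$ and multiplying them by $(q+1)$-th roots of unity gives a group of $6(q+1)^2$ automorphisms of $\HH$, in which $\langle\tau\rangle$ is normal. The quotient is a subgroup
\begin{equation}\label{eq:G}
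G=\{(x,y)\mapsto(\gamma x,\delta y)\mid \gamma^m=\delta^{q+1}=1\}\rtimes S_3
\end{equation}
of $\Aut(\X_3)$ of order $2(q+1)^2$. Here $S_3$ comes from the permutations, and is generated by $(x,y)\mapsto(1/x,y/x)$ and $(x,y)\mapsto(y^3/x^2,y/x)$.

\subsection{Invariant forms and gaps}

Let $R_n$ be the space of forms $F\in K[U,V,W]$ of degree $3n$ with $F\circ\tau=F$. For example, $R_1$ has the basis $UVW,U^3,V^3,W^3$. If $F\in R_n$ does not vanish identically on $\HH$, it cuts out a $\tau$-invariant divisor on $\HH$. As $\pi$ is unramified, this is the pull-back of an effective divisor $(F)$ on $\X_3$. The coefficient $v_P(F)$ of $P$ in $(F)$ is the order of $F$ on $\HH$ at any point above $P$. The quotient of two such forms $F,F'\in R_n$ is a function on $\X_3$ with divisor $(F)-(F')$.

\begin{lem}\label{lem:gap}
If $0\ne F\in R_{m-1}$, then $v_P(F)+1\in G(P)$ for every $P\in\X_3$.
\end{lem}

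\begin{proof}
Since $\HH$ is a non-singular plane curve of degree $q+1$ and $\deg F=q-2$, the divisor of $F(u,v,1)\,du/v^q$ on $\HH$ is the one cut out by $F$. This differential comes from $\X_3$, because $F(u,v,1)\in K(x,y)$ and
\[
\frac{du}{v^q}=-\frac{y\,dx}{3x(x^m+1)}.
\]
As $\pi$ is unramified, its divisor on $\X_3$ is $(F)$. By the Riemann--Roch theorem, a regular differential of order $k$ at $P$ makes $k+1$ a gap at $P$.
\end{proof}

Given $P\in\X_3$, choose a point $Q=(A:B:C)\in\HH$ above it and put
\[
L_j:=\zeta^jA^qU+\zeta^{2j}B^qV+C^qW,\qquad j=0,1,2.
\]
Then $L_j=L_0\circ\tau^j$, so $\tau$ permutes $L_0,L_1,L_2$ cyclically. The line $\ell:L_0=0$ is the tangent of $\HH$ at $Q$, and it is classical that
\begin{equation}\label{eq:tangent}
\ell\cdot\HH=qQ+\Phi(Q),
\end{equation}
see \cite{HKT} or \cite[(2.3)]{MW}. Hence the form $N_P:=L_0L_1L_2\in R_1$ satisfies
\begin{equation}\label{eq:N}
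(N_P)=qP+\Phi(P).
\end{equation}

\section{A family of invariant forms}\label{sec:forms}

In this section we prove Theorem \ref{thm:forms}, from which all the semigroups follow. They are governed by the following invariant.

\begin{defn}
For $P\in\X_3$, define elements of $K\cup\{\infty\}$ by
\[
s:=x(P)^m,\qquad \mu:=\frac{s-\zeta}{s-\zeta^2}.
\]
Let $r=r(P)$ be the multiplicative order of $\mu^3$. If $\mu\in\{0,\infty\}$, we put $r=\infty$ and agree that $r$ divides no positive integer.
\end{defn}

The values $s=\infty,-1,0$ give $\mu=1,\zeta,\zeta^2$. Thus $r=1$ if and only if $P\in\OO$. If $P\notin\OO$, we may take $C=1$, and then $A^{q+1}=s$ and $B^{q+1}=-1-s$. Therefore
\begin{equation}\label{eq:LQ}
L_1(Q)=(\zeta-\zeta^2)(s-\zeta),\qquad L_2(Q)=-(\zeta-\zeta^2)(s-\zeta^2).
\end{equation}

\begin{rem}
For $P\notin\OO$, the results of \cite{BMV} are stated in terms of $\alpha=s/(1+s)$. Since $(\alpha+\zeta)/(\alpha+\zeta^2)=\zeta/\mu$, the case $r=\infty$ is their case $\alpha^2-\alpha+1=0$. Otherwise $r-1$ is what they call the $\mathcal{P}$-order of $\alpha$.
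\end{rem}

Put $E_0:=\{0\}$, and for $n\ge 1$ put
\[
E_n:=\{0,1,\dots,3n-2\}\cup\{k_n\},\qquad
k_n:=\begin{cases}3n&\text{if } r\mid n,\\ 3n-1&\text{otherwise.}\end{cases}
\]
By \eqref{eq:genus}, we have $|E_0|+\dots+|E_{m-1}|=g$. Note also that
\begin{equation}\label{eq:sum}
\{0,1,\dots,3n-2\}\subseteq E_{n-1}+E_1\qquad\text{for } n\ge 2.
\end{equation}
Indeed, if $k_{n-1}=3n-3$, it suffices to add $0$ and $1$ to $E_{n-1}$. If not, then $r\neq 1$, and we have $E_{n-1}=\{0,\dots,3n-4\}$ and $E_1=\{0,1,2\}$.

\begin{thm}\label{thm:forms}
Let $P\in\X_3$ and $0\le n\le m-1$. For each $k\in E_n$, there is a form $F\in R_n$ with $v_P(F)=k$.
\end{thm}

\begin{proof}
We may assume $n\ge1$. Take affine coordinates $(T,Z)$ centered at $Q$ in which $\ell$ is the line $Z=0$. On $\HH$, the function $T$ is a local parameter at $Q$, and $v_Q(Z)\ge q$ by \eqref{eq:tangent}. Hence $F(T,Z)\equiv F(T,0)\pmod{T^q}$ in the local ring of $\HH$ at $Q$. Since $k\le 3n<q$, it is enough to find $F\in R_n$ whose restriction to $\ell$ has order $k$ at $Q$.

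\medskip\noindent{\bf Case 1:} $P\in\OO$.
Exactly one coordinate of $Q$ is zero, say $A=0$, the other cases being symmetric. Then $\ell$ is parametrized by $(T:B:C)$, and $W^3$, $UVW$, $U^3$ have orders $0,1,3$ on it at $Q$. This settles $n=1$. Products of these forms settle all $n$, by \eqref{eq:sum} and $k_n=k_{n-1}+3$.

\medskip\noindent{\bf Case 2:} $P\notin\OO$.
Now $ABC\ne0$, so $L_0,L_1,L_2$ are linearly independent by Vandermonde's determinant, and $t:=L_1/L_2$ is a coordinate on $\ell$. By \eqref{eq:LQ}, $t(Q)=-\mu$. Replacing $\zeta$ by $\zeta^2$ inverts $\mu$ and changes neither $R_n$ nor $r$, so we may assume $\mu\ne\infty$, that is, $L_2(Q)\ne 0$.

For any polynomial $f(t)=\sum_{i=0}^{3n}c_it^i$ with $c_0=c_{3n}$, the form
\[
F:=c_0\bigl(L_0^{3n}+L_1^{3n}+L_2^{3n}\bigr)+\sum_{i=1}^{3n-1}c_i\bigl(L_1^iL_2^{3n-i}+L_2^iL_0^{3n-i}+L_0^iL_1^{3n-i}\bigr)
\]
lies in $R_n$ and restricts to $L_2^{3n}f(t)$ on $\ell$. So we only need such a polynomial of order $k$ at $t=-\mu$. If $\mu=0$, then $k<3n$, and we take $f=1+t^{3n}$ for $k=0$ and $f=t^k$ for $k>0$. If $\mu\ne0$, we take
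\[
f=\begin{cases}
t\,(t+\mu)^k&\text{if } k\le 3n-2,\\[3pt]
(t+\mu)^{3n-1}(\mu^{3n-1}t+1)&\text{if } k=k_n.
\end{cases}
\]
Here $c_0=c_{3n}=0$ in the first line, and $c_0=c_{3n}=\mu^{3n-1}$ in the second. The factor $\mu^{3n-1}t+1$ vanishes at $-\mu$ exactly when $\mu^{3n}=1$, that is, when $r\mid n$. Thus $f$ has order $k$ in every case.
\end{proof}

\begin{cor}\label{cor:gaps}
Let $P\in\X_3$. Put $e:=q+1$ if $P$ is rational, and $e:=q$ otherwise. Then
\[
G(P)=\{(m-1-n)e+k+1\mid 0\le n\le m-1,\ k\in E_n\}.
\]
In particular, $P$ is rational if and only if $2g-1\in G(P)$.
\end{cor}

\begin{proof}
By \eqref{eq:N}, $v_P(N_P)=e$. Lemma \ref{lem:gap}, applied to $N_P^{m-1-n}F$ with $F$ as in Theorem \ref{thm:forms}, shows that the listed numbers are gaps. They are distinct because $0\le k<e$, so there are $g$ of them. The largest is $(m-1)e+1$, which by \eqref{eq:genus} equals $2g-1$ exactly when $e=q+1$.
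\end{proof}

\begin{rem}
Case 2 has a classical interpretation. The forms in $R_1$ map $\ell$ onto a plane cubic with a node, obtained by identifying $t=0$ with $t=\infty$. Its smooth points form a group isomorphic to $K^*$. The equation $\mu^{3n}=1$ is the usual torsion condition for a curve of degree $n$ to meet the cubic only in the image of $Q$, and $r=\infty$ means that this image is the node.
\end{rem}

\section{Weierstrass semigroups at the rational points of \texorpdfstring{$\X_3$}{X3}}\label{sec:rational}

Corollary \ref{cor:gaps} already determines every semigroup. In this section we identify the rational points and recover the generators given in \cite[Section 4]{BMV}.

\begin{lem}\label{lem:rational}
A point $P\in\X_3$ is rational if and only if $r\mid m$ or $r=\infty$.
\end{lem}

\begin{proof}
We may assume $P\notin\OO$. The point $P$ is rational if and only if $\Phi(Q)=\tau^j(Q)$ for some $j\in\{0,1,2\}$. For $j=0$ this says that $A^{q+1}=s$ and $B^{q+1}=-1-s$ lie in $\F_q$. Since $\mu^q=(s^q-\zeta^2)/(s^q-\zeta)$, this is equivalent to $\mu^q=1/\mu$, that is, to $r\mid m$. For $j=1,2$ it says, by \eqref{eq:tangent}, that $\tau^j(Q)\in\ell$, or $L_j(Q)=0$. By \eqref{eq:LQ}, this happens for one of $j=1,2$ exactly when $r=\infty$.
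\end{proof}

\begin{thm}\label{thm:rational}
Let $P\in\X_3$ be rational.
\begin{enumerate}
\item If $r=1$, that is, if $P\in\OO$, then $H(P)=\langle q-2,q,q+1\rangle$.
\item If $2\le r\le m-1$, then
\[H(P)=\langle q,\ q+1,\ r(q-2),\ n(q-2)+1\mid n=1,\dots,r-1\rangle.\]
\item If $r=m$ or $r=\infty$, then
\[H(P)=\langle q,\ q+1,\ n(q-2)+1\mid n=1,\dots,m-1\rangle.\]
\end{enumerate}
\end{thm}

\begin{proof}
Put $B_n:=\{n(q+1)-k\mid k\in E_n\}$ and, for $n\ge1$, $b_n:=n(q+1)-k_n$. Thus $b_n=n(q-2)$ if $r\mid n$, and $b_n=n(q-2)+1$ otherwise. In all three cases, the claim is that $H(P)$ equals
\[
H:=\langle q,\ q+1,\ b_n\mid 1\le n\le\min\{r,m-1\}\rangle.
\]
Since $(N_P)=(q+1)P$, the functions $F/N_P^n$ with $F$ as in Theorem \ref{thm:forms} show that $B_0,\dots,B_{m-1}\subseteq H(P)$. These sets are disjoint, so together they contain $g$ integers, all less than $2g$. There are only $g$ non-gaps less than $2g$, and hence
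\begin{equation}\label{eq:blocks}
H(P)=B_0\cup\dots\cup B_{m-1}\cup\{2g,2g+1,\dots\}.
\end{equation}
In particular $H\subseteq H(P)$, as $B_1=\{b_1,q,q+1\}$.

Conversely, $H$ contains $b_1,\dots,b_{m-1}$, because $b_n=b_r+b_{n-r}$ for $n>r$. By \eqref{eq:sum}, $B_n\setminus\{b_n\}\subseteq B_{n-1}+B_1$ for $n\ge2$. By induction, $H$ contains $B_0,\dots,B_{m-1}$ and also $B_m\setminus\{b_m\}=\{2g,\dots,2g+q-1\}$. Since $q\in H$, equation \eqref{eq:blocks} gives $H(P)\subseteq H$.
\end{proof}

\section{Weierstrass semigroups at the non-rational points of \texorpdfstring{$\X_3$}{X3}}\label{sec:nonrational}

We now recover the description in \cite[Section 5]{BMV} and list the Weierstrass points. Put
\[
G_{gen}:=\{jq+k\mid 0\le j\le m-2,\ 1\le k\le q-3j-2\}\cup\{(m-1)q+1\}.
\]

\begin{thm}\label{thm:nonrational}
Let $P\in\X_3$ be non-rational. If $r\ge m$, then $G(P)=G_{gen}$. If $r\le m-1$, then $G(P)$ is obtained from $G_{gen}$ by replacing
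\[
(m-1-n)q+3n\qquad\text{with}\qquad(m-1-n)q+3n+1
\]
for every positive multiple $n\le m-1$ of $r$.
\end{thm}

\begin{proof}
This is Corollary \ref{cor:gaps} with $e=q$ and $j=m-1-n$, since then $3n=q-3j-2$.
\end{proof}

\begin{cor}
The Weierstrass points of $\X_3$ are the points with $r\le m$ or $r=\infty$. There are $q+1$ points with $r=1$ and $2m(q+1)$ points with $r=\infty$. For an integer $r\ge2$, there are $(q+1)^2\varphi(r)$ points if $p\nmid r$ and none otherwise, where $\varphi$ is Euler's function. Non-rational Weierstrass points exist if and only if $q\ge11$.
\end{cor}

\begin{proof}
By \eqref{eq:curve}, each $s\notin\{0,-1,\infty\}$ occurs at $m(q+1)$ points. Two values of $\mu$ give $r=\infty$. A finite $r$ comes from $3\varphi(r)$ values of $\mu$ if $p\nmid r$, and from none otherwise. This proves the counts. In particular, all but finitely many points have $m<r<\infty$, and by Lemma \ref{lem:rational} and Theorem \ref{thm:nonrational} they have gap set $G_{gen}$. Any other point is either rational, and has the gap $2g-1\notin G_{gen}$, or is non-rational with $r\le m-1$, and has a larger sum of gaps than $G_{gen}$.

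A non-rational Weierstrass point therefore exists if and only if some $r\le m-1$ is prime to $p$ and does not divide $m$. There is no such $r$ for $q=5$ or $q=8$. For $q\ge11$, take $r=m-1=(q-2)/3$ if $q$ is odd, and $r=m-2=(q-5)/3$ if $q$ is even.
\end{proof}

\section{The full automorphism group of \texorpdfstring{$\X_3$}{X3}}\label{sec:aut}

The forms in $R_1$ define a morphism
\[
\psi:\X_3\to\mathbb{P}^3,\qquad (X_0:X_1:X_2:X_3)=(UVW:U^3:V^3:W^3)=(y:x:y^3/x:1).
\]
Its image lies on the irreducible cubic surface $\mathcal{S}:X_0^3=X_1X_2X_3$. We first show that automorphisms of the curve extend to this surface.

\begin{lem}\label{lem:cubic}
Let $q\ge11$ and $\sigma\in\Aut(\X_3)$. Then there is a projectivity $M$ of $\mathbb{P}^3$ with $\psi\circ\sigma=M\circ\psi$ and $M(\mathcal{S})=\mathcal{S}$.
\end{lem}

\begin{proof}
Let $P$ be a rational point. Since $\sigma(P)$ has the same gaps as $P$, it is rational by Corollary \ref{cor:gaps}. By \eqref{eq:N}, both $(q+1)P$ and $(q+1)\sigma(P)$ belong to the linear series $\{(F)\mid 0\ne F\in R_1\}$ that defines $\psi$. This series is complete, because \eqref{eq:blocks} gives
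\[
\dim L((q+1)P)=|B_0|+|B_1|=4=\dim R_1.
\]
Hence $\sigma$ preserves it, which gives $M$ with $\psi\circ\sigma=M\circ\psi$.

As $M$ preserves $\psi(\X_3)$, it remains to see that $\mathcal{S}$ is the only cubic surface containing $\psi(\X_3)$. Suppose that a cubic form $\Gamma$ vanishes on $\psi(\X_3)$. Then $\Gamma(UVW,U^3,V^3,W^3)$ is a form of degree $9<q+1$ that vanishes on the irreducible curve $\HH$, so it is zero. Every point of $\mathcal{S}$ can be written as $(UVW:U^3:V^3:W^3)$ with $U,V,W\in K$, so $\Gamma$ vanishes on $\mathcal{S}$.
\end{proof}

\begin{thm}
Let $q\ge11$. Then $\Aut(\X_3)$ is the group $G$ of order $2(q+1)^2$ given in \eqref{eq:G}.
\end{thm}

\begin{proof}
Let $\sigma$ and $M$ be as in Lemma \ref{lem:cubic}. Since $p\ne3$, the singular points of $\mathcal{S}$ are
\[
(0:1:0:0),\qquad(0:0:1:0),\qquad(0:0:0:1).
\]
They span the plane $X_0=0$, and their tangent cones are $X_2X_3=0$, $X_1X_3=0$ and $X_1X_2=0$. So $M$ preserves the plane $X_0=0$ and permutes the other three coordinate planes. The subgroup $S_3$ of $G$ induces all permutations of $X_1,X_2,X_3$. After composing $\sigma$ with one of its elements, we may therefore assume that $M$ is diagonal. Then $\sigma(x,y)=(\gamma x,\delta y)$ with $\gamma,\delta\in K^*$, and \eqref{eq:curve} gives
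\[
(\gamma^{2m}-\delta^{q+1})x^{2m}+(\gamma^m-\delta^{q+1})x^m=0.
\]
Hence $\gamma^{2m}=\gamma^m=\delta^{q+1}$, so that $\gamma^m=\delta^{q+1}=1$ and $\sigma\in G$.
\end{proof}

\begin{rem}
The hypothesis $q\ge11$ was needed only for the inequality $q+1>9$, and it cannot be dropped. As recorded in \cite[Section 6]{BMV}, for $q=5$ and $q=8$ the group $\Aut(\X_3)$ has order $360$ and $648$ respectively.
\end{rem}

\end{document}
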